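# Lévy Anomalous Diffusion in Arbitrary Force Fields and Uniqueness for the Fractional Fokker–Planck Equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the fractional Fokker–Planck equation on the line has at most one probability solution, however fast the drift grows or oscillates. If the Lévy stable forcing has jumps in both directions, the diffusion coefficient may also grow arbitrarily, which is false for Gaussian forcing. Solutions contract in total variation, and nonnegative stationary solutions are unique up to a factor. For totally skewed forcing the diffusion coefficient must be restricted, and we find the exact integral condition. The results cover every Lévy index $0<\alpha<2$ and include Langevin equations that explode in finite time. Uniqueness fails in higher dimensions.

## 1 Introduction

A kinetic equation can replace a Langevin equation only if it determines the probability distribution. For a Lévy stable source with constant coefficients, Yanovsky, Chechkin, Schertzer and Tur [1] derived the fractional Fokker–Planck equation, including the term due to the asymmetry of the source. Schertzer et al. [2] extended it to a variable drift $\gamma(x)$ and a variable diffusion coefficient $D(x)$:

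$$
\partial_t p+\partial_x(\gamma p)=-\Big[(-\Delta)^{\alpha/2}+\beta\tan\frac{\pi\alpha}{2}\;\partial_x(-\Delta)^{(\alpha-1)/2}\Big](Dp).\tag{1}
$$

In [1] the uniqueness of the solution is inferred from that of the Langevin process. For strong forces this inference is not available. Probability may leave through infinity and come back, and the equation does not say where it should return.

For Gaussian forcing this is a problem of Kolmogorov [3]. It was solved by Bogachev, Krasovitskii and Shaposhnikov [4]. On the line, a probability solution is unique for every locally bounded drift exactly when $\int D^{-1/2}dx$ diverges at both ends. In higher dimensions uniqueness fails. For $\alpha<2$, the uniqueness theorems known to us [5–10] all restrict the growth or the direction of the drift.

This paper solves Kolmogorov's problem for Eq. 1. We state the results in Sect. 2 and introduce the probability flux in Sect. 3. Its behaviour at large scales (Sect. 4) yields uniqueness (Sect. 5), and Sect. 6 shows that the condition for totally skewed forcing is sharp. We then compare with earlier work (Sect. 7) and give applications (Sect. 8). Two local lemmas are proved in the appendices.

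## 2 Fractional Fokker–Planck equation

### 2.1 Probability solutions

Let $0<\alpha<2$. By the reflection $x\to-x$ we may assume $0\le\beta\le1$. The stable motion has jump density and generator

$$
n(z)=c_\alpha\frac{1+\beta\,\mathrm{sgn}\,z}{|z|^{1+\alpha}},\qquad 
A\varphi(y)=\int\big[\varphi(y+z)-\varphi(y)-[z]\varphi'(y)\big]n(z)\,dz,
$$

where $c_\alpha>0$ and $[z]=\max(-1,\min(z,1))$. Eq. 1 is the forward equation of

$$L\varphi=\gamma\varphi'+D\,A\varphi ,$$

up to a change of centring, which adds a constant multiple of $D$ to $\gamma$. This formulation also covers $\alpha=1$, $\beta\ne0$. Our standing assumption is purely local:

**(H)** $\gamma$ and $D>0$ are Borel functions, and $\gamma$, $D$, $1/D$ are locally bounded. If $\alpha\le1$, then $\gamma/D$ is locally Lipschitz.

For $\alpha<1$ some regularity is necessary, since a bounded Hölder drift can already destroy uniqueness [11].

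A *probability solution* is a Borel family $(\mu_t)_{0\le t\le T}$ of subprobability measures, of mass one for $t=0$ and for almost every $t$, with the following property. For every $\varphi\in C_c^\infty(\mathbb R)$, the function $L\varphi$ is integrable with respect to $\mu_t\,dt$, and

$$
\int\varphi\,d\mu_t=\int\varphi\,d\mu_0+\int_0^t\!\!\int L\varphi\,d\mu_s\,ds,\qquad 0\le t\le T.\tag{2}
$$

We write $\|\cdot\|$ for the total variation norm.

### 2.2 The uniqueness of the solution

**Theorem 1.** *Assume (H) and one of the following:*

*(a) $\beta<1$;*

*(b) $\beta=1$ and $D(x)\le C(1+|x|)^\alpha\ell(x)^2$, where $\ell\ge1$ is nondecreasing on $\mathbb R$ and*

$$\int_1^\infty\frac{dx}{x\,\ell(x)}=\infty.\tag{3}$$

*Then any two probability solutions satisfy $\|\mu_t-\nu_t\|\le\|\mu_0-\nu_0\|$ for all $t$. In particular, each initial law has at most one probability solution.*

**Theorem 2.** *Assume (H) and $\beta<1$. Consider the nonnegative Radon measures $\mu$, finite or not, such that $L\varphi\in L^1(\mu)$ and $\int L\varphi\,d\mu=0$ for all $\varphi\in C_c^\infty$. Any two of them are linearly dependent.*

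**Theorem 3.** *Let $\beta=1$ and $D=(1+x^2)^{\alpha/2}\ell^2$, where $\ell\ge1$ is smooth and nondecreasing. If the integral in Eq. 3 converges, there are a smooth drift and a point $x_0$ with two different probability solutions starting from $\delta_{x_0}$.*

For these coefficients and $\beta=1$, uniqueness therefore holds for all drifts if and only if $\int^\infty x^{\alpha/2-1}D^{-1/2}dx=\infty$. For example, it holds for $D\sim x^\alpha\log^2x$ and fails for $D\sim x^\alpha\log^{2+\varepsilon}x$.

## 3 Annihilation and probability flux

### 3.1 Positive parts of solutions

Put $v=\gamma/D$. Let $\mathcal M$ be the space of signed Radon measures $g$ with $\int_{|y|>1}n(-y)\,|g|(dy)<\infty$. For $g\in\mathcal M$ define the distribution $Kg=(vg)'-A^*g$ by

$$\langle Kg,\varphi\rangle=-\int(v\varphi'+A\varphi)\,dg .$$

Eq. 1 then reads $\partial_t\mu_t=-K(D\mu_t)$. Let $\mathcal X$ be the space of $g\in\mathcal M$ for which $Kg$ is a finite measure of total mass zero. This last condition says that the net flow through infinity vanishes.

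**Lemma 1.** *Let $g\in\mathcal M$ and $Kg=\xi+\zeta$, with $\xi$ a Radon measure and $\zeta\in L^1_{loc}$. Then $g$ has a density, and*

$$K(g_+)+e_g\le\xi_++\zeta\,1_{\{g>0\}},\tag{4}$$

*where $e_g(x)=\int g_-(y)n(x-y)\,dy$ if $g(x)>0$, and $e_g(x)=\int g_+(y)n(x-y)\,dy$ otherwise.*

This Kato-type inequality is proved in Appendix A. The function $e_g$ is the rate at which jumps annihilate the positive and negative parts of $g$.

Call a pair $(q,h)$ *admissible* if $q\ge0$, $h$ is a Borel function with $|h|\le1$, and $q,hq\in\mathcal X$. For a level $k\in\mathbb R$ put $g_k=(h-k)q$ and $S_k=\{h>k\}$. Theorems 1 and 2 will follow from this statement.

**Proposition.** *Let $(q,h)$ be admissible. If $\beta=1$, assume also that*

$$\int q(y)(1+|y|)^{-\alpha}\ell(y)^{-2}dy<\infty\tag{5}$$

*with $\ell$ as in Theorem 1(b). Then $(g_k)_+\in\mathcal X$ for all but countably many $k$.*

The claim is trivial for $|k|\ge1$. Define

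$$
e_k(x)=1_{S_k}(x)\!\int (g_k)_-(y)\,n(x-y)\,dy+1_{S_k^c}(x)\!\int (g_k)_+(y)\,n(x-y)\,dy,
$$

and let $\sigma=|K(hq)|+3|Kq|$, a finite measure. For $|k|\le1$,

$$K(g_k)_++e_k\le\sigma.\tag{6}$$

Indeed, $e_k=e_{g_k}$ on $\{q>0\}$ and $e_k\le2e_q$ on $\{q=0\}$, while Eq. 4 applied to $q$ gives $e_q\le|Kq|$.

Now fix $-1\le k<1$, and put $\theta=1-k$ and $u=(h-k)_+\le\theta$. We integrate Eq. 6 over the levels in $(k,1)$, using $u^2=2\int_k^1(h-l)_+dl$. This gives

$$
K(u^2q)+\Gamma_u\le2\theta\sigma,\qquad \Gamma_u(x)=\int q(y)\big(u(y)-u(x)\big)^2n(x-y)\,dy .\tag{7}
$$

Here we used $\Gamma_u\le2\int_k^1e_l\,dl$, which holds for each $y$ separately under the integral. For $k=-1$ we write $\Gamma$ for $\Gamma_u$. In particular $\Gamma\in L^1_{loc}$.

### 3.2 An expression of the flux without the drift

Let $N(z)=z\,n(z)/\alpha$ be the signed tail of $n$. Then $A\varphi=B\varphi'$, where

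$$B\psi(y)=\int N(z)\big[\psi(y+z)-\psi(y)1_{\{|z|\le1\}}\big]dz .$$

The flux carried by very long jumps may be infinite, so we renormalize it at a scale $R\ge1$:

$$
\langle J_Rg,\psi\rangle=\int g(y)\Big[v(y)\psi(y)+B\psi(y)-N(-y)1_{\{|y|>10R\}}\!\int\!\psi\Big]dy .
$$

The bracket is $O(n(-y))$ at infinity, and $(J_Rg)'=Kg$. So $J_Rg$ is locally of bounded variation when $Kg$ is a Radon measure. For $g\in\mathcal X$ it is bounded and has equal limits at $\pm\infty$. If $g(y)N(-y)$ is integrable at infinity we may take $R=\infty$, dropping the last term. Put

$$N_R(x,y)=N(x-y)-N(-y)1_{\{|y|>10R\}}.$$

**Lemma 2.** *Let $(q,h)$ be admissible and let $w$ be a Lipschitz function of $h$ such that $K(wq)$ is a Radon measure. Then for almost every $x$,*

$$
J_R(wq)(x)=w(x)\,J_Rq(x)+\int q(y)\big(w(y)-w(x)\big)N_R(x,y)\,dy.\tag{8}
$$

The proof is in Appendix B. By Eqs. 6 and 7, the lemma applies to $w=h-k$, $(h-k)_\pm$ and $(h-k)_+^2$. The drift does not appear in Eq. 8, so the estimates below are uniform in it. We always evaluate fluxes at continuity points where Eq. 8 holds.

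Since $K(g_k)_+\le\sigma$, we have the following criterion:

$$
(g_k)_+\in\mathcal X\quad\text{if}\quad K(g_k)_+\big((x_j',x_j)\big)\to0\ \text{ for some }x_j'\to-\infty,\ x_j\to+\infty.\tag{9}
$$

## 4 Scaling properties of the flux

This section proves the Proposition.

### 4.1 Finite flux

Suppose first that Eq. 5 holds, with the convention $\ell\equiv1$ if $\beta<1$. We may then use $J=J_\infty$. The Cauchy–Schwarz inequality gives

$$
\Omega(x):=\int q(y)|h(y)-h(x)|\,|N(x-y)|\,dy\le\sqrt{\Gamma(x)P(x)}+r(x),
$$

where

$$
P(x)=\alpha^{-2}\!\!\int_{|y|\le2|x|}\!\!q(y)(x-y)^2n(x-y)\,dy,\qquad r(x)=C\!\!\int_{|y|>2|x|}\!\!q(y)|N(-y)|\,dy .
$$

The function $r$ is bounded for $|x|\ge1$ and tends to zero at infinity.

The weight $\omega(x)=[(1+|x|)\ell(x)]^{-1}$ has infinite integral on each half-line. Moreover $\int\omega^2P<\infty$. To see this, note that $\ell(x)\ge\ell(y)$ whenever $n(x-y)\ne0$, and that

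$$\int_{|x|\ge|y|/2}(1+|x|)^{-2}|x-y|^{1-\alpha}dx\le C(1+|y|)^{-\alpha}.$$

Then use Eq. 5.

For each $j\ge1$ choose a compactly supported $\eta$ that equals $1$ on $[-j,j]$, is monotone on each half-line, and satisfies $|\eta'|\le\omega$. Test Eq. 7, for $u=h+1$, with $\eta^2$. By Eq. 8, $|J(u^2q)|\le4|Jq|+4\Omega$, so

$$\int\eta^2\Gamma\le C+C\Big(\int\eta^2\Gamma\Big)^{1/2}\Big(\int\omega^2P\Big)^{1/2}$$

with $C$ independent of $j$. Hence $\Gamma\in L^1$, and so $\int\omega\sqrt{\Gamma P}<\infty$. It follows that $\Omega\to0$ along some sequences $x_j\to+\infty$ and $x_j'\to-\infty$.

Let $a$ and $a_k$ be the limits at $\pm\infty$ of $Jq$ and $Jg_k$. Along both sequences, Eq. 8 gives

$$(h-k)Jq\to a_k,\qquad J(g_k)_+=(h-k)_+Jq+o(1).$$

So $J(g_k)_+$ has the same limit along both, namely $a\,(a_k/a)_+$ if $a\ne0$ and $0$ if $a=0$. Eq. 9 concludes this case.

### 4.2 Infinite flux and finite annihilation

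It remains to treat $\beta<1$ with $\int q(1+|y|)^{-\alpha}dy=\infty$. In Sects. 4.2–4.4, the constants $C,c$ depend only on $\alpha$ and $\beta$. Put $I_R=[-R,R]$ and

$$m_R(f)=\int|f(y)|\,R\,(R+|y|)^{-1-\alpha}dy .$$

For $x\in I_{5R}$ and all $y$,

$$|N_R(x,y)|+R(R+|y|)^{-1-\alpha}\le CR\,n(x-y).$$

The bound on the second term is where jumps in both directions are needed. With Eq. 8 we obtain, for almost every $x\in I_{5R}$,

$$
\begin{aligned}
m_R((g_k)_+)+|J_R(g_k)_+(x)|&\le CR\,e_k(x)&&\text{if }x\notin S_k,\\
m_R((g_k)_-)+|J_R(g_k)_-(x)|&\le CR\,e_k(x)&&\text{if }x\in S_k.
\end{aligned}\tag{10}
$$

Call $k$ *regular* if $\{h=k\}$ is a null set and $\int|g_k|(1+|y|)^{-\alpha}dy=\infty$. The second condition fails for at most one $k$, so all but countably many levels are regular.

**Lemma 3.** *If $k$ is regular and $\int e_k<\infty$, then $(g_k)_+\in\mathcal X$.*

*Proof.* For $R=2^j$ choose $x_j\in[R,2R]$ and $x_j'\in[-2R,-R]$ with

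$$Re_k(x_j)+Re_k(x_j')\le\varepsilon_j:=\int_{R\le|x|\le2R}e_k .$$

The $\varepsilon_j$ are summable. If exactly one of the two points lies in $S_k$, Eq. 10 gives $m_R(g_k)\le C\varepsilon_j$. But

$$\sum_j m_{2^j}(g_k)\ge c\int|g_k|(1+|y|)^{-\alpha}dy=\infty .$$

So for infinitely many $j$, both points lie in $S_k$ or both lie outside it.

If both lie outside, $J_R(g_k)_+=O(\varepsilon_j)$ at both. If both lie inside, $J_R(g_k)_+=J_Rg_k+O(\varepsilon_j)$ at both, and $Kg_k((x_j',x_j))\to0$ because $g_k\in\mathcal X$. In either case Eq. 9 applies. ∎

### 4.3 An estimate at one scale

On $\mathcal X$ define the seminorm $\Lambda_R(f)=m_R(f)+\sup|J_Rf|$, and write $\Lambda=\Lambda_R(q)$. For $-1\le k<1$ and $\theta=1-k$, we claim that

$$
\sup_{I_{3R}}|J_R(g_k)_+|+\int_{I_{3R}}e_k\le C(\theta\Lambda+\|\sigma\|).\tag{11}
$$

Let $P_R(x)=\int q(y)N_R(x,y)^2/n(x-y)\,dy$. Integrating first in $x$, separately for $|y|\le10R$ and $|y|>10R$, gives $\int_{I_{5R}}P_R\le CR^2\Lambda$. With $u=(h-k)_+$, Eq. 8 yields

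$$
|J_R(uq)|\le\theta\Lambda+\sqrt{\Gamma_uP_R},\qquad |J_R(u^2q)|\le\theta^2\Lambda+2\theta\sqrt{\Gamma_uP_R}.
$$

Test Eq. 7 with $\eta^2$, where $\eta=1$ on $I_{4R}$, $\eta=0$ outside $I_{5R}$ and $|\eta'|\le1/R$. The second bound and Young's inequality give

$$\int_{I_{4R}}\Gamma_u\le C(\theta\|\sigma\|+\theta^2\Lambda).$$

By the first bound, the mean of $|J_R(uq)|$ over $I_{4R}$ is then at most $C(\theta\Lambda+\|\sigma\|)$. A bound of the same form thus holds at one point of $[3R,4R]$ and at one point of $[-4R,-3R]$. Since $(J_R(uq))'\le\sigma-e_k$, Eq. 11 follows by integration from these two points.

### 4.4 Growth of the annihilation

The quantity

$$
Q_k(R)=\int_{S_k\cap I_R}e_k+\int_{I_R}(g_k)_+(y)\int_{S_k^c}n(x-y)\,dx\,dy
$$

increases to $\int e_k$ as $R\to\infty$. Splitting the inner integral at $|x|=2R$ and using Eq. 11, we get

$$Q_k(R)\le C(\Lambda_R(q)+\|\sigma\|)=O(R).\tag{12}$$

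The last bound holds because $m_R(q)$ and the constant $J_Rq-J_1q$ are both $O(R)$.

**Lemma 4.** *There is $\theta_0\in(0,1)$, depending only on $\alpha$ and $\beta$, with the following property. If $0<1-k\le\theta_0$ and $\Lambda_R((1-h)q)\ge\Lambda_R(q)>\|\sigma\|/\theta_0$, then*

$$Q_k(R)\le2\|\sigma\|+\tfrac1{20}\,Q_k(3R).$$

*Proof.* Write $g,S,e$ for $g_k,S_k,e_k$, and put $p=(1-h)q$. Then $g_-=p-\theta q+g_+$, and the oscillation of $J_Rp$ is at most $\|\sigma\|$. By Eq. 11, for $x\in I_{3R}$,

$$
m_R(g_-)+|J_Rg_-(x)|\ge\Lambda_R(p)-\|\sigma\|-\theta\Lambda-|J_Rg_+(x)|\ge(1-C\theta_0)\Lambda .
$$

For small $\theta_0$, Eq. 10 therefore gives

$$e\ge c\Lambda/R\quad\text{a.e. on }S\cap I_{3R}.\tag{13}$$

Together with Eq. 11, this shows $|S\cap I_{3R}|\le C\theta_0R\le R/2$.

We can thus choose a Lipschitz cutoff that varies only outside $S$:

$$0\le\eta\le1,\qquad\eta=1\text{ on }I_R,\qquad\eta=0\text{ off }I_{2R},\qquad|\eta'|\le\frac2R1_{S^c}.$$

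On $S^c$, Eq. 8 reads $J_Rg_+(x)=\int g_+(y)N_R(x,y)\,dy$. Also, by Fubini's theorem and $\int\eta'=0$,

$$\int\eta'(x)N_R(x,y)\,dx=\int(\eta(x)-\eta(y))\,n(x-y)\,dx .$$

Testing Eq. 6 with $\eta$ gives

$$\int\eta e\le\|\sigma\|+\iint g_+(y)(\eta(x)-\eta(y))\,n(x-y)\,dx\,dy .$$

The integrals converge absolutely because $e\in L^1_{loc}$ and $\eta'=0$ on $S$. The term with $\eta(x)$ and $x\in S^c$ equals $\int_{S^c}\eta e$ and cancels. What remains is

$$
\int_S\eta e+\int\eta(y)g_+(y)\!\int_{S^c}\!n(x-y)\,dx\,dy\le\|\sigma\|+\int_S\!\int g_+(y)(\eta(x)-\eta(y))\,n(x-y)\,dy\,dx.\tag{14}
$$

Split the last integral at $|x-y|=\delta R$, with $\delta=\alpha/80$.

*Long jumps.* Since $g_+\le\theta q$, these contribute at most $C\delta^{-1-\alpha}\theta_0\Lambda R^{-1}\int_S\eta$. By Eq. 13, this is at most $\frac12\int_S\eta e$ when $\theta_0$ is small enough.

*Short jumps.* Only $y\in I_{3R}$ contributes, and

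$$
\int_{|x-y|\le\delta R}|\eta(x)-\eta(y)|\,n(x-y)\,dx\le\int_{|z-y|\le\delta R}|\eta'(z)N(z-y)|\,dz\le\frac{2\delta}{\alpha}\int_{S^c}n(z-y)\,dz .
$$

So these contribute at most $Q_k(3R)/40$.

Eq. 14 now gives $\frac12Q_k(R)\le\|\sigma\|+Q_k(3R)/40$. ∎

### 4.5 At most one level has infinite annihilation

Let $E\subset[-1,1]$ be the set of regular levels with $\int e_k=\infty$. By Lemma 3, the Proposition follows if $E$ has at most one point. Suppose it has two or more.

Take regular levels $l_0<\inf E$ and $l_1>\sup E$, and put $\bar h=\max(l_0,\min(h,l_1))$. By Lemma 3,

$$\bar hq=l_0q+(g_{l_0})_+-(g_{l_1})_+\in\mathcal X .$$

For $l_0<k<l_1$, the annihilation rate $\bar e_k$ of $\bar h$ satisfies $e_k\le\bar e_k+e_{l_0}+e_{l_1}$. So $\int\bar e_k=\infty$ for $k\in E$.

Choose $l_0,l_1$ close enough to the ends of $E$, and map $[l_0,l_1]$ affinely onto $[-1,1]$. We obtain an admissible pair, again written $(q,h)$, and two levels

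$$k_+\in[1-\theta_0,1),\qquad k_-\in(-1,-1+\theta_0],$$

each with a null level set and infinite annihilation.

Let $Q^+$ be the function $Q$ of $(q,h)$ at level $k_+$, and $Q^-$ that of $(q,-h)$ at level $-k_-$. Both increase to infinity. By Eq. 12, $\Lambda_R(q)\to\infty$ as well.

Since $2q=(1-h)q+(1+h)q$, at every scale at least one of $\Lambda_R((1\mp h)q)$ is at least $\Lambda_R(q)$. So for every large $R$, Lemma 4 applies to $Q^+$ or to $Q^-$, and that function grows by a factor of at least $10$ between $R$ and $3R$. The other does not decrease. Hence, for a large $R_0$,

$$(Q^+Q^-)(3^jR_0)\ge10^j\,(Q^+Q^-)(R_0)>0 .$$

By Eq. 12 the left side is $O(9^j)$. This contradiction proves the Proposition. ∎

## 5 Contraction and stationary states

*Proof of Theorem 1.* Take $\psi\in C_c^\infty(0,\varepsilon)$ with $\psi\ge0$ and $\int\psi=1$. For $t\le T$ put

$$\bar\mu_t=\int_0^T\psi(t-s)\mu_s\,ds,$$

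and define $\bar\nu_t$ likewise. These are $C^1$ in $t$ for the total variation norm, and vanish for $t\le0$.

The integrability of $L\varphi$ for one nonzero $\varphi\ge0$ shows that $D\bar\mu_t\in\mathcal M$. By Eq. 2,

$$K(D\bar\mu_t)=\psi(t)\mu_0-\partial_t\bar\mu_t .$$

The right side has total mass zero, so $D\bar\mu_t\in\mathcal X$.

Fix $t$ and put $\rho_t=\bar\mu_t-\bar\nu_t$, $g=D\rho_t$ and $q=D(\bar\mu_t+\bar\nu_t)$. Then $g=hq$ for an admissible pair $(q,h)$. In case (b), Eq. 5 holds because $q/D$ is a finite measure.

For $\tau>0$ let $f=Kg+\rho_t/\tau$. For $k>0$ apply Lemma 1 to $g_k$, with $\xi=f-kKq$ and $\zeta=-\rho_t/\tau$. By the Proposition, $K(g_k)_+$ has total mass zero for all but countably many $k$. For these $k$,

$$\int_{\{g>kq\}}\rho_t\le\tau\|f_+\|+\tau k\|Kq\| .$$

Let $k\downarrow0$ and add the same bound for $-g$. We get

$$\|\rho_t\|\le\|\rho_t+\tau Kg\|\le\|\rho_{t-\tau}\|+\tau\psi(t)\|\mu_0-\nu_0\|+o(\tau).$$

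The Lipschitz function $\|\rho_t\|$ thus has derivative at most $\psi(t)\|\mu_0-\nu_0\|$, so $\|\rho_t\|\le\|\mu_0-\nu_0\|$. For $t>0$, Eq. 2 shows that $\rho_t\to\mu_t-\nu_t$ vaguely as $\varepsilon\to0$. Lower semicontinuity of the norm finishes the proof. ∎

*Proof of Theorem 2.* For two such measures put $q=D(\mu+\nu)$ and $hq=D(\mu-\nu)$. This pair is admissible, with $\sigma=0$. By Eq. 6 and the Proposition, $e_k=0$ a.e. for almost every $k$. Hence $\Gamma=0$ a.e. Since $n>0$, the function $h$ is constant $q$-almost everywhere. ∎

## 6 Some particular solutions for totally skewed forcing

We prove Theorem 3 by returning particles from infinity in two different ways.

### 6.1 The drift

Choose a smooth increasing $\kappa\ge1$ that tends to infinity slowly enough for

$$s(x)=\int_x^\infty\frac{\kappa(y)\,dy}{y\,\ell(y/2)},\qquad x\ge1,$$

to be finite. Extend $s$ to a smooth positive function on $\mathbb R$ with $s=1/|x|$ for $x\le-1$, and put $f=s^2$. Take a smooth drift with

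$$\gamma=-D\,As/s'\ \ \text{on }[1,\infty),\qquad\gamma=(|x|-D\,Af)/f'\ \ \text{on }(-\infty,-1].$$

Then $Lf=|x|$ for $x\le-1$. For $x\ge1$ we have $Ls=0$, and so

$$Lf=D\int(s(x+z)-s(x))^2n(z)\,dz\ge c\,Dx^{-\alpha}(s(x)-s(2x))^2\ge c\,\kappa(x)^2 .$$

Thus $f\to0$ and $Lf\to+\infty$ at both ends.

Let $\chi$ be smooth, with $\chi=0$ on $(-\infty,-1]$ and $\chi=1$ on $[1,\infty)$. There are no negative jumps, and $D=O(|x|^\alpha)$ on the left. Hence $L\chi$ is bounded and continuous, as is $L\varphi$ for $\varphi\in C_c^\infty$.

### 6.2 Two solutions

The operator $L$ generates a stable-driven Langevin equation with smooth coefficients. For large $j$, start it at $x_0$ and run it until it leaves the bounded open set $U_j=\{f>1/j\}$. Let $a_j\to-\infty$ and $b_j\to+\infty$ satisfy $f(a_j)=f(b_j)=2/j$. After each exit, restart by one of two rules:

- **Rule I:** restart at $a_j$ after an exit on the left, and at $b_j$ after an exit on the right.
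- **Rule II:** always restart at $a_j$.

Restarts do not accumulate, since the successive runs from each restart point have independent, identically distributed, positive durations.

Each restart increases $f$, so Dynkin's formula gives $\mathbb E\int_0^TLf(X_t)\,dt\le\sup f$. The time-averaged laws are therefore tight as $j\to\infty$.

For $\varphi\in C_c^\infty$ and large $j$, restarts do not change $\varphi(X)$, so the laws satisfy Eq. 2 for this $\varphi$. By the Arzelà–Ascoli theorem, a subsequence converges vaguely for every $t$. By tightness, the limit has mass one for almost every $t$, and for those $t$ the convergence is weak. Each rule thus produces a probability solution.

To distinguish them, consider

$$d(t)=\int\chi\,d\mu_t-\chi(x_0)-\int_0^t\!\!\int L\chi\,d\mu_{t'}\,dt' .$$

Before the limit, $d(t)=0$ under Rule I. Under Rule II, $-d(t)$ is the expected number of exits on the right up to time $t$.

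Fix $x_1\ge1$ with $Lf\ge1$ on $[x_1,\infty)$, and let $x_0>x_1$. Let $\tau$ be the first time that $X$ reaches $x_1$ or leaves $U_j$. There are no negative jumps, so $s(X_{t\wedge\tau})$ is a bounded martingale. Applying Dynkin's formula also to $f=s^2$, we get

$$\mathbb E\tau\le s(x_1)s(x_0),\qquad\mathbb P(X_\tau=x_1)\le s(x_0)/s(x_1).$$

For large $x_0$, an exit on the right therefore occurs before $T/2$ with probability at least $1/2$, uniformly in large $j$. In the limit, for almost every $t>T/2$, the first solution has $d(t)=0$ and the second has $d(t)\le-1/2$. ∎

## 7 Comparison with other approaches

Schertzer et al. [2] argue for uniqueness under global Lipschitz and linear growth conditions. Fournier and Xu [5] and Röckner, Xie and Zhang [6] reduce uniqueness for nonlocal Fokker–Planck equations to uniqueness in law for the Langevin equation. They require global growth bounds, including at most linear growth of the drift. The $L^1$ theory of Chen and Jakobsen [7] also assumes linear growth. Lafleche [8] and Porretta [9] treat confining drifts, and Meglioli and Punzo [10] impose conditions on the drift at infinity.

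Those works allow higher dimensions, and some allow time-dependent coefficients. Theorem 1 is one-dimensional and autonomous. In that setting it removes every global condition on the drift and, for $|\beta|<1$, on the diffusion coefficient. It includes explosive equations, such as the driftless ones classified by Döring and Kyprianou [12]. It makes no claim of existence. In case (b) we have shown sharpness only in the direction of the jumps.

The closest result is the Gaussian theorem of [4], from which we take the formulation of the problem. The condition for $\beta=1$ formally reduces to theirs at $\alpha=2$. Theorem 1(a) has no Gaussian counterpart, and neither has Theorem 2: for $D=\gamma=1$ and Gaussian noise, both $1$ and $e^x$ are stationary. For diffusions, uniqueness of stationary measures is known under recurrence [13], which we do not assume.

Several of our tools are standard. Lemma 1 combines Kato's inequality [14], the convexity inequality for fractional operators [15] and the commutator lemma of [16]. Eq. 7 is a relative entropy inequality [17]. The tail $N$ appears in the stationary equations of Behme and Oechsler [18], and Lemma 4 is in the spirit of nonlocal growth lemmas such as [19]. Perthame, Rieutord and Salort [20] use Kato's inequality for a Gaussian model with flux at infinity. To our knowledge, the new steps are the use of Eq. 8 for estimates uniform in the drift, and the argument of Sects. 4.2–4.5.

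## 8 Examples of applications

### 8.1 Non-explosive Langevin equations

Let $\gamma$ and $D>0$ be locally Lipschitz, and suppose that the Langevin process does not explode. For $\varphi\ge0$ in $C_c^\infty$, $L\varphi$ is bounded below, so Dynkin's formula and Fatou's lemma show that it is integrable. Every test function is a difference of two such functions, so the laws of the process form a probability solution. Under (a) or (b) it is the only one. No Lyapunov function or moment bound is needed.

### 8.2 The Riccati equation

Let $Z$ be a stable motion with any $\alpha$ and $\beta$, and consider $dX=(X^2+b)\,dt+dZ$. This equation describes the quadratic integrate-and-fire neuron, and the logarithmic derivative of a wave function in a random potential [21]. Write $X=u_1/u_2$, where

$$du_1=u_2\,(b\,dt+dZ),\qquad du_2=-u_1\,dt .$$

This linear system is solvable for all times. The zeros of $u_2$ are simple, and at each of them $X$ leaves through $+\infty$ and returns from $-\infty$.

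For $\varphi\in C_c^\infty$, the function $\varphi(u_1/u_2)$, extended by zero, is smooth away from the origin, and $L\varphi$ is bounded. Itô's formula shows that the laws of $X$ form a probability solution. By Theorem 1 there is no other. The usual reset from $+\infty$ to $-\infty$ is therefore forced by the kinetic equation and the conservation of probability.

### 8.3 Higher dimensions

In $\mathbb R^d$, $d\ge2$, take an isotropic stable motion $Z$ and the drift $(x_1^2,0,\dots,0)$. Construct $X^1$ as in Sect. 8.2, and let $M_t$ count its passages through infinity. For any real $a$, put $X^2=Z^2+aM$, and $X^i=Z^i$ for $i>2$.

The shifts of $X^2$ occur when $X^1$ is infinite, where every test function vanishes. So each $a$ gives a probability solution with the same initial point.

On the event $\sup_{t\le T}|Z^1_t|\le1$, which has positive probability, $Y=X^1-Z^1$ satisfies $Y'\ge(Y-1)^2$ as long as $Y\ge1$. For large $X^1_0$ this forces a passage before $T/2$. Then, for $t>T/2$, the probability that $X^2_t>a/2$ stays bounded away from zero as $a\to\infty$, while $\mathbb P(Z^2_t>a/2)\to0$. The solution for large $a$ thus differs from that for $a=0$. As in the Gaussian case [4], uniqueness for arbitrary drifts is special to the line.

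## 9 Conclusions

For every $0<\alpha<2$, under the local assumption (H), we have established:

1. uniqueness and total variation contraction of probability solutions for $|\beta|<1$, with no condition at infinity on the drift or the diffusion coefficient;
2. uniqueness up to a factor of nonnegative stationary solutions in the same generality;
3. uniqueness for totally skewed forcing and arbitrary drift, under a sharp integral condition on the diffusion coefficient;
4. failure of uniqueness in every dimension $d\ge2$, already for a quadratic drift.

## Appendix A. Proof of Lemma 1

### A.1 Locally Lipschitz $v$

This argument uses the equation only on an open interval containing the support of the test function. Let $g^\varepsilon$ be a mollification of $g$. Then

$$Kg^\varepsilon=(Kg)^\varepsilon+r^\varepsilon,\qquad r^\varepsilon=\big(vg^\varepsilon-(vg)^\varepsilon\big)' .$$

The commutator $r^\varepsilon$ is bounded in $L^1_{loc}$. It tends to zero in $L^1_{loc}$ if $g\in L^1_{loc}$ [16].

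Let $\Theta\in C^2$ be convex, with $0\le\Theta'\le1$ and $\Theta=0$ on $(-\infty,0]$. The chain rule gives

$$K\Theta(g^\varepsilon)+H^\varepsilon=\Theta'(g^\varepsilon)Kg^\varepsilon+v'\big(\Theta(g^\varepsilon)-g^\varepsilon\Theta'(g^\varepsilon)\big),\tag{A.1}$$

where

$$H^\varepsilon(x)=\int\Big[\Theta(g^\varepsilon(y))-\Theta(g^\varepsilon(x))-\Theta'(g^\varepsilon(x))\big(g^\varepsilon(y)-g^\varepsilon(x)\big)\Big]n(x-y)\,dy .$$

The integrand is nonnegative. Since $|\Theta(t)-t\Theta'(t)|\le|t|$, testing Eq. A.1 bounds $H^\varepsilon$ in $L^1_{loc}$, uniformly in $\Theta$ and in small $\varepsilon$.

*Existence of a density.* Take $\Theta=0$ on $(-\infty,M]$ with $\Theta(t)\ge(t-2M)_+$. In a neighbourhood of a compact interval $I$, the set $\{g^\varepsilon>M\}$ has measure at most $C/M$. For large $M$ and $y\in I$, at least half of $(y,y+2C/M)$ lies outside this set, and the integral of $n(x-y)$ over that part is at least $cM^\alpha$. The bound on $H^\varepsilon$ then gives

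$$\int_I(g^\varepsilon-2M)_+\le CM^{-\alpha}.$$

The same holds for $-g$. So the $g^\varepsilon$ are locally uniformly integrable, and $g$ has a density.

*The inequality.* In Eq. A.1 use $\Theta'(g^\varepsilon)\xi^\varepsilon\le(\xi_+)^\varepsilon$, and let $\varepsilon\to0$ along a subsequence converging almost everywhere. Then let $\Theta(t)\to t_+$, with $\Theta'\to1_{(0,\infty)}$ pointwise. The term with $v'$ vanishes by dominated convergence. Fatou's lemma, applied to $H^\varepsilon$ in both limits, yields Eq. 4.

### A.2 Locally bounded $v$ and $\alpha>1$

Fix a bounded open interval $U$ and put $\tilde v=v1_U$. Let $G$ be the convolution kernel of $(\lambda-A^*)^{-1}$. The stable density satisfies $\|p_t'\|_1=Ct^{-1/\alpha}$, so $\|G'\|_1\le C\lambda^{1/\alpha-1}$. Fix $\lambda$ with $\|G'\|_1\|\tilde v\|_\infty\le1/3$.

The measure $g_0=g+G'*(\tilde vg)$ satisfies $-A^*g_0=Kg-\lambda(g_0-g)$ in $U$. By Sect. A.1 with zero drift, it has a density in $U$. Since $g_0-g\in L^1$, so does $g$. As $U$ is arbitrary, $g\in L^1_{loc}$.

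Take smooth $v_j\to\tilde v$ almost everywhere, supported in $U$, with $\|v_j\|_\infty\le\|\tilde v\|_\infty$. By contraction, solve

$$w_j=G'*(\tilde vg-v_jg-v_jw_j)$$

in $L^1$. Then $\|w_j\|_1\le2\|G'\|_1\|(\tilde v-v_j)g\|_1\to0$, and $g_j=g+w_j$ satisfies

$$(v_jg_j)'-A^*g_j=Kg-\lambda w_j\quad\text{in }U .$$

Apply Sect. A.1 to $g_j$ and pass to a subsequence converging almost everywhere. If $g\ne0$ a.e. in $U$, Fatou's lemma gives Eq. 4 in $U$.

In general, solve $r=1-G'*(\tilde vr)$ by contraction in $L^\infty$. Then $r\ge1/2$, and $Kr=\lambda(1-r)$ is bounded in $U$. For all but countably many $\delta>0$ we have $g-\delta r\ne0$ a.e. Apply the previous case to $g-\delta r$ and let $\delta\downarrow0$. ∎

## Appendix B. Proof of Lemma 2

The distributions $F_1=J_R(wq)-vwq$ and $F_2=J_Rq-vq$ are locally integrable functions. Fix an exponent $\alpha'$ with $\max(1,\alpha)<\alpha'<1+\alpha/2$. Almost every $x$ is a Lebesgue point of $F_1$ and $F_2$ at which

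$$\Gamma(x)<\infty,\qquad\int_{|y-x|<1}q(y)|x-y|^{1+\alpha-2\alpha'}dy<\infty .$$

The second condition holds almost everywhere because the exponent exceeds $-1$.

At such a point, test $F_1-w(x)F_2$ with a standard mollifier $\psi_\varepsilon$ supported in $(x-\varepsilon,x)$. The result is

$$\int q(y)\big(w(y)-w(x)\big)\big[B\psi_\varepsilon(y)-N(-y)1_{\{|y|>10R\}}\big]dy .$$

For $y\ne x$ the bracket tends to $N_R(x,y)$. For $|y-x|\ge1$ it is dominated by a $q$-integrable function, uniformly in small $\varepsilon$.

For $|y-x|<1$ we have $|B\psi_\varepsilon(y)|\le C|x-y|^{-\alpha'}$. Indeed, it is $O(|x-y|^{-\alpha})$ when $|x-y|\ge2\varepsilon$. Otherwise, splitting the integral defining $B$ at $|z|=\varepsilon$ bounds it by

$$C\Big(\varepsilon^{-\alpha}+\varepsilon^{-1}\int_\varepsilon^1z^{-\alpha}dz\Big)\le C\varepsilon^{-\alpha'} .$$

If $\beta=1$, it vanishes for $y\ge x$, so only points with $n(x-y)>0$ contribute.

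By the Cauchy–Schwarz inequality and the two conditions on $x$, the function $q(y)|w(y)-w(x)|\,|x-y|^{-\alpha'}$ is integrable over the contributing points with $|y-x|<1$. Dominated convergence therefore applies. Finally,

$$F_1(x)-w(x)F_2(x)=J_R(wq)(x)-w(x)J_Rq(x),$$

because the drift terms cancel. This is Eq. 8. ∎
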